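\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Two-dimensional Field Theories with Arbitrary Tangential Structure:\\ Crossed Modules and Crossed $\C$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Porter and Turaev classified oriented 2-dimensional homotopy quantum field theories based on a crossed module. Other classifications are known for unoriented surfaces with an aspherical target and for $r$-spin surfaces. We solve the general problem of which these are special cases. Any 2-dimensional tangential structure, orientable or not, can be modelled by a crossed module $\C$ equipped with a sign character and a distinguished element. We show that field theories with that structure, with values in any symmetric monoidal category, are classified by crossed $\C$-algebras, defined by an explicit list of axioms. Particular cases are unoriented, $r$-spin and pin$^\pm$ theories with an arbitrary target space.

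\medskip
\noindent{\bf A. M. S. Classification:} Primary: 57R56. Secondary: 18G45, 57R15, 81T45.
\end{abstract}

\tableofcontents

\section{Introduction}

A 2-dimensional Homotopy Quantum Field Theory (HQFT) is a topological field theory for surfaces carrying a map to a fixed space $X$. In the oriented case such theories were classified by Turaev \cite{T} when $X$ is a $K(G,1)$, and by Brightwell and Turner \cite{BT} when $X$ is simply connected; see also \cite{R}. Porter and Turaev \cite{PT} united the two cases. They modelled the 2-type of $X$ by a crossed module $\C$, and matched the resulting `formal' HQFTs with crossed $\C$-algebras. Later, Staic and Turaev \cite{ST} attached to each HQFT an algebra twisted by the $k$-invariant of $X$, and Gro\ss kopf \cite{G} treated aspherical targets with many base points and values in a general symmetric monoidal category.

An orientation together with a map to $X$ is one example of a \emph{tangential structure}, that is, of a bundle map from the tangent bundle of the surface to a fixed plane bundle $\xi$. Algebraic classifications have been found for some other choices of $\xi$:
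\begin{itemize}
\item for unoriented surfaces, by Alexeevski and Natanzon \cite{AN} and by Turaev and Turner \cite{TT};
\item for unoriented surfaces with a principal bundle for a discrete group, by Tagami \cite{Ta} for certain groups, and by Kapustin and Turzillo \cite{KT} for finite groups that may reverse orientation (see also \cite{Y});
\item for spin surfaces, by Moore and Segal \cite{MS}, and for $r$-spin and framed surfaces, by Stern and Szegedy \cite{SS}.
\end{itemize}
There are also classifications of \emph{fully extended} theories, for instance \cite{SP,MSt}, but these concern only the theories that extend down to points. We know of no earlier classification for general $\xi$, or even for unoriented surfaces with a general target $X$.

We remove all restrictions on $\xi$. The idea is to take a crossed module $\C=(C,P,\partial)$ that models the \emph{circle bundle} of $\xi$, and not its base. It comes with an orientation character $w:P\to\{\pm1\}$ and with the class $z\in P$ of the fibre. We call these data a \emph{tangential crossed module}, and we extend the notion of crossed $\C$-algebra to them. We will prove:

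\hd{Main Theorem}
\emph{Every plane bundle $\xi$ over a connected space is modelled by a tangential crossed module $\C$, and every tangential crossed module occurs. For any such model and any symmetric monoidal category $\V$, the groupoid of 2-dimensional field theories with $\xi$-structure and values in $\V$ is equivalent to the groupoid of crossed $\C$-algebras in $\V$.}

\medskip

If $w$ and $z$ are trivial and $\V$ is the category of vector spaces, we recover the algebras of \cite{PT}, classifying HQFTs with target $B\C$. No finiteness or semisimplicity is assumed. A disconnected base adds nothing new, as a theory then amounts to one theory for each component.

Several ingredients are borrowed. The torus axiom is a twisted form of Turaev's, the crosscap axioms are twisted forms of those in \cite{TT,KT}, and the elements $\tilde c$ come from \cite{PT}. Encoding spin structures by coverings of the circle bundle is classical, cf.\ \cite{J}. Our main external tool is the Hatcher--Thurston theorem, as extended to non-orientable surfaces by Papadopoulos and Penner \cite{PP}. We do not use any of the earlier classifications.

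Section 2 introduces tangential crossed modules and the surfaces from which all others are built. The field theories are defined in section 3 and the algebras in section 4. Section 5 proves the main theorem. In section 6 we give examples, show that none of the three axioms coming from surfaces of positive genus can be dropped, and prove that weakly equivalent crossed modules have equivalent groupoids of algebras, a comparison left for future work in \cite{PT}.

\section{Crossed modules and structured surfaces}

Surfaces are smooth and compact, but need not be orientable. Spaces have the homotopy type of CW-complexes, and paths are multiplied from left to right. For a plane bundle $\eta$, we write $U\eta$ for its circle bundle of \emph{directions} (rays), and we put $U\Sigma=U(T\Sigma)$.

\subsection{Tangential crossed modules}

Fix a real plane bundle $\xi$ over a connected space $B$. A \emph{$\xi$-structure} on $\Sigma$ is a bundle map $T\Sigma\to\xi$ that is an isomorphism on each fibre.

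Recall that a crossed module is a homomorphism $\partial:C\to P$ with a left action of $P$ on $C$ such that $\partial({}^pc)=p\,\partial c\,p^{-1}$ and ${}^{\partial c}c'=cc'c^{-1}$.

\hd{Definition}
A \emph{tangential crossed module} $\C=(C,P,\partial,w,z)$ is a crossed module together with a homomorphism $w:P\to\{\pm1\}$ and an element $z\in P$ such that
\[ w\partial=1,\qquad w(z)=1,\qquad pzp^{-1}=z^{w(p)},\qquad {}^zc=c\qquad(p\in P,\ c\in C).\]
We put $P^\pm=w^{-1}(\pm1)$, and call the elements of $P^+$ \emph{even} and those of $P^-$ \emph{odd}. Thus $z$ is central in $P^+$. For $p,q\in P$ and $c\in C$ we write
\[ q*p=q\,p^{w(q)}q^{-1},\qquad q*c=({}^qc)^{w(q)}.\]

\hd{Definition}
A \emph{model} for $\xi$ is a fibration $j:B_0\to B$ with connected fibre such that $U\xi_0$ is aspherical, where $\xi_0=j^*\xi$. Choose a base point of $U\xi_0$ and orient the fibre through it. The tangential crossed module of the model is
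\[ \partial:\ C=\pi_2(U\xi,U\xi_0)\longrightarrow P=\pi_1(U\xi_0),\]
with $w$ the orientation character of $\xi_0$ and $z$ the class of the fibre.

\medskip
Here relative groups are formed using mapping cylinders. We have $w\partial=1$ because $w$ is already defined on $\pi_1(U\xi)$. The element $z$ acts trivially because $C\cong\pi_2(B,B_0)$, on which $P$ acts through $\pi_1(B_0)$. The other two conditions hold for any circle bundle.

\begin{proposition}\label{models}~\\
Every $\xi$ has a model, and every tangential crossed module comes from a model of some $\xi$.
\end{proposition}
\hd{Proof}
For the first claim, turn the inclusion of the 1-skeleton of $B$ into a fibration. A circle bundle over a graph is aspherical.

For the second, let $W=w(P)$, and let $P$ and $W$ act on $\ZZ$ by signs. Consider the crossed modules
\[ \C_0=(\ZZ\to P,\ n\mapsto z^n),\qquad \C_1=(C\times\ZZ\to P,\ (c,n)\mapsto\partial c\,z^n),\qquad \mathcal O=(\ZZ\to W,\ n\mapsto1),\]
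with the morphisms $\C_0\to\C_1\to\mathcal O$ given by inclusion, projection and $w$. We use the classifying spaces of \cite{BH}. The space $B\mathcal O$ is the classifying space of $(\RR/\ZZ)\rtimes W$, which is $SO(2)$ or $O(2)$, and the circle bundle of its universal plane bundle is $B(1\to W)\to B\mathcal O$. Let $\xi_0$ and $\xi$ be the induced bundles over $B\C_0$ and $B\C_1$.

Both maps $\C_i\to\mathcal O$ are onto in both degrees, so they induce fibrations of nerves. Their pullbacks to $(1\to W)$ are $(1\to P)$ and $(C\to P)$. Hence $U\xi_0\simeq K(P,1)$ and $U\xi\simeq B(C\to P)$, and the crossed module of this pair is $(C,P,\partial)$. The orientation character is $w$. The class of the fibre is the image of a generator of $\pi_2(B\mathcal O)=\ZZ$, so it is $z$ for a suitable orientation. Finally, $B\C_0\to B\C_1$ is onto on $\pi_1$, so it has connected homotopy fibre.\qed

\hd{Examples}
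\begin{enumerate}[(i)]
\item An orientation and a map to the classifying space of $(C,P,\partial)$: take $w=1$ and $z=1$.
\item An $r$-spin structure: $C=1$, $P=\ZZ/r$, $w=1$, and $z$ is the generator. Framings are the case $r=0$.
\item No structure at all: $C=1$, $P=\{\pm1\}$, $w=\mathrm{id}$, $z=1$.
\item A pin$^-$ or pin$^+$ structure: $C=1$, $P=\ZZ/4$ or $\ZZ/2\times\ZZ/2$ respectively, $w$ is onto, and $z$ generates its kernel.
\item To add a map to a target space to any of these, take the product with a crossed module for that space.
\end{enumerate}
We now fix a model for $\xi$, with tangential crossed module $\C$.

\subsection{Marks and holonomy}

\hd{Definition}
A \emph{$P$-structure} on a plane bundle $\eta$ is a principal left $P$-bundle $E\to U\eta$ together with a continuous choice, for each $e\in E$, of an orientation $\ori(e)$ of the plane beneath $e$. We require that $\ori(pe)=w(p)\ori(e)$, and that transport once round the fibre circle, in the sense $\ori(e)$, takes $e$ to $ze$.

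\medskip
The universal cover of $U\xi_0$ is a $P$-structure on $\xi_0$.

\begin{lemma}\label{pstr}~\\
For a plane bundle $\eta$ over a compact manifold, pulling back gives a weak equivalence from the space of bundle maps $\eta\to\xi_0$ to the groupoid of $P$-structures on $\eta$.
\end{lemma}
\hd{Proof}
Over a point, the space of bundle maps is the space of frames of $\xi_0$. Up to homotopy this is the double cover of $K(P,1)$ defined by $w$. It is therefore the 1-type of the groupoid of $P$-torsors equipped with an equivariant map to $\{\pm1\}$. Restricting a $P$-structure on $\RR^2$ to one direction gives such a torsor. Each such torsor extends uniquely, because the prescribed monodromy $e\mapsto z^{\ori(e)}e$ commutes with $P$. The lemma thus holds over a point, and so over a disc. Both sides turn the attachment of a cell into a homotopy pullback, and induction over cells finishes the proof.\qed

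We may therefore identify $\xi_0$-structures with $P$-structures, also relative to the boundary.

A \emph{mark} over a direction is a point of $E$ above it. A path $\gamma$ in $U\Sigma$ between directions with marks $e,e'$ has a \emph{holonomy}: transport along $\gamma$ takes $e$ to $\hol(\gamma)e'$. Holonomy is multiplicative. On a connected surface, a $P$-structure with one mark is the same as a homomorphism $\pi_1(U\Sigma)\to P$ that takes the positive fibre to $z$ and induces the orientation character. A path in $\Sigma$ with a non-zero vector field along it will be regarded as a path in $U\Sigma$.

A \emph{marked circle} is a co-oriented circle, with a $P$-structure along it and a mark $e$ over the normal direction at one point. We orient it so that (normal, tangent) is positive for $\ori(e)$. Its \emph{degree} is the element $g\in P^+$ for which
\[ \hol(\text{the normal field, once round the circle})=gz.\]
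Marked circles of the same degree are isomorphic, uniquely up to isotopy, so we regard them as copies of one circle $S_g$. \emph{Sliding} the mark along the circle by transport changes this identification only by an isotopy. Replacing $e$ by $qe$ changes the degree to $q*g$.

A \emph{marked surface} is a surface with a $\xi$-structure, whose boundary circles are co-oriented, lifted to $\xi_0$ and marked. Circles co-oriented inwards are \emph{inputs} and the others are \emph{outputs}. We identify marked surfaces that differ by a diffeomorphism and a homotopy of structures, both fixed on the boundary. When a lift to $\xi_0$ is given over the whole surface, we speak of a \emph{$P$-surface}.

\subsection{Building blocks}\label{blocks}

\hd{Planar surfaces.}
Let $D_n$ be a round disc in the plane with $n\ge0$ round holes in a horizontal row. The holes are inputs and the outer circle is an output. All circles are marked at the top, and the output mark gives the standard orientation. Join the top of the outer circle to the tops of the holes by descending arcs, the \emph{tails}, numbered from the left and lifted by the constant upward field.

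A $P$-structure is determined by the input degrees $g_i\in P^+$ and the tail holonomies $q_i\in P$, and these are arbitrary. We call the result $D(q_1,\dots,q_n)$. The normal field of a round circle turns once relative to the constant field. So the degree of an anticlockwise circle is the holonomy of the constant field, and the output degree is $k_1\cdots k_n$, where $k_i=q_i*g_i$. Gluing on $D(q)$ has the effect of multiplying a mark by $q$.

\begin{lemma}\label{planar}~
\begin{enumerate}[(i)]
\item Every connected $P$-surface of genus zero with exactly one output has the form $D(q_1,\dots,q_n)$. Its descriptions in this form are related by the following moves and their inverses, each of which preserves the surface:
\begin{itemize}
\item replace $q_i$ by $k_izq_i$;
\item exchange the inputs $i$ and $i+1$, and replace $(q_i,q_{i+1})$ by $(k_iq_{i+1},q_i)$.
\end{itemize}
\item Gluing $D(r_1,\dots,r_m)$ into the $i$th input replaces $q_i$ by $q_ir_1,\dots,q_ir_m$ if $q_i$ is even, and by $q_ir_m,\dots,q_ir_1$ if $q_i$ is odd.
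\end{enumerate}
\end{lemma}
\hd{Proof}
(i) Choose a diffeomorphism to $D_n$ that respects the marked points and the orientation given by the output mark. Two choices differ by a framed braid. The framed braid group is generated by the Dehn twists about the holes and the elementary braids.

A Dehn twist makes one tail run once round its hole with the normal field, which gives the first move. An elementary braid can be performed by translating the holes. Its isotopy then deforms the constant field into its image, relative to the boundary. One new tail goes anticlockwise round hole $i$ before reaching hole $i+1$, and the other is the old $i$th tail. This gives the second move.

(ii) Insert $D_m$ into the hole and concatenate the tails. If $q_i$ is odd, $D_m$ must first be reflected in its vertical axis. This preserves the upward field and reverses the order of the holes.\qed

\hd{The cap.}
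A disc whose boundary is an input has a unique $P$-structure with a mark, since $\pi_1$ of its circle bundle is generated by the fibre. Its normal field has holonomy $z^{-1}$, so its degree is $z^{-2}$. We call it the \emph{cap}.

\medskip
The following rule lets us recognise these blocks inside other surfaces.

\begin{lemma}\label{read}~\\
Let $\Sigma$ be a connected $P$-surface of genus zero with at most one output. Let $v$ be the marked direction of the output or, if there is no output, any marked direction at an interior point. Choose arcs from the foot of $v$ to the inputs, one to each, which are otherwise disjoint, arrive normally, and do not start in the direction $v$. Number them in positive order starting from $v$, and slide the input marks to their ends. Lift each arc by the direction opposite to its velocity, joined to $v$ by the shorter turn, and let $q_i$ be its holonomy. Then $\Sigma$ is $D(q_1,\dots,q_n)$, followed by the cap if there is no output.
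\end{lemma}
\hd{Proof}
If there is no output, remove a small disc just in front of $v$; this disc is the cap. Now there is a diffeomorphism to $D_n$ taking the arcs to the tails. As the tails descend, the direction opposite to their velocity deforms to the upward field.\qed

We will apply this in flat surfaces, to arcs that never travel in the direction $v$. The lift is then the constant field $v$, followed at the end by a turn through less than $\pi$.

\hd{M\"obius bands.}
Let $M$ be the quotient of $\RR\times[-1,1]$ by $(x,y)\mapsto(x-1,-y)$. Its boundary is an output, marked over the upward direction at $(0,1)$ so as to give the standard orientation there. Describe a direction by its angle $\alpha$, measured anticlockwise from upwards. Then $\pi_1(UM)$ is generated by the deck transformations
\[ f:(x,y,\alpha)\mapsto(x,y,\alpha+2\pi),\qquad t:(x,y,\alpha)\mapsto(x-1,-y,\pi-\alpha).\]
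So $t$ is a path from $(0,1)$ to $(-1,-1)$ along which the direction turns through $+\pi$. For $p\in P^-$, let $M_p$ be the $P$-surface with $\hol(t)=p$. The normal loop of the boundary is $t^2$, so the output has degree $p^2z^{-1}$.

\begin{lemma}\label{mob}~\\
A $P$-surface that is a M\"obius band with an output is $M_p$ for exactly one $p$. Multiplying the mark by $q$ changes $p$ to $q*p$ if $q$ is even, and to $z(q*p)$ if $q$ is odd.
\end{lemma}
\hd{Proof}
A diffeomorphism of $M$ that fixes the boundary is isotopic to the identity relative to the boundary \cite{E}. So the identification with $M$ is unique up to isotopy, and $p$ is well defined. The new mark conjugates all holonomies by $q$. If $q$ is odd, we must also apply the reflection $r(x,y,\alpha)=(-x,y,-\alpha)$ to restore the orientation. Since $rtr^{-1}=f^{-1}t^{-1}$, the new element is $qz^{-1}p^{-1}q^{-1}=z(q*p)$.\qed

\hd{Labelled discs.}
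These are the only blocks that involve the group $C$.

\begin{lemma}\label{disc}~\\
The marked discs with an output of degree $g$ are in bijection with the elements $c\in C$ such that $\partial c=g$. Write $Disc(c)$ for the disc with label $c$. Then filling the holes of $D(q_1,\dots,q_n)$ with $Disc(c_1),\dots,Disc(c_n)$ gives $Disc\big((q_1*c_1)\cdots(q_n*c_n)\big)$. In particular, the disc $D()$ is $Disc(1)$.
\end{lemma}
\hd{Proof}
Choose a nowhere zero vector field on the disc $\Delta$ that is normal at the marked point. It is unique up to homotopy. The structure turns it into a map $(\Delta,\partial\Delta)\to(U\xi,U\xi_0)$. The mark orients $\Delta$ and, being a point of the universal cover of $U\xi_0$, supplies a path from the base point. We obtain an element $c\in C$ with $\partial c=g$.

The frames of $\xi$ form, up to homotopy, a double cover of $U\xi$. So structures on $\Delta$ extending the given one on $\partial\Delta$ correspond to maps $\Delta\to U\xi$ extending the given loop. As $\pi_2(U\xi_0)=0$, homotopy classes of these maps relative to $\partial\Delta$ correspond to the elements of $\partial^{-1}(g)$.

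Multiplying the mark by $q$ changes the path from the base point by $q$, and reverses the orientation if $q$ is odd. So it changes $c$ to $q*c$. This reduces the formula to the case where all $q_i=1$. Using the constant field, that case is the definition of the product in a relative homotopy group.\qed

\section{Field theories with $\xi$-structure}

\subsection{The definition}
The objects of the symmetric monoidal category $\Cob^\xi$ are closed 1-manifolds $S$ with a bundle map $\RR\oplus TS\to\xi$ that is an isomorphism on fibres. Its morphisms are cobordisms with $\xi$-structure, up to diffeomorphism and homotopy relative to the boundary.

\hd{Definition}
A \emph{$\xi$-theory} with values in a symmetric monoidal category $\V$ is a symmetric monoidal functor $\tau:\Cob^\xi\to\V$.

\medskip
Every object of $\Cob^\xi$ has a dual, the evaluation and coevaluation being bent cylinders. Hence $\xi$-theories and their monoidal natural transformations form a groupoid. Gluing an output of a cobordism to one of its inputs is the categorical partial trace.

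\subsection{Basic structure}\label{basic}
Since the fibre of $j$ is connected, a $\xi$-structure on a circle lifts to $\xi_0$. Every object is therefore isomorphic to a disjoint union of circles $S_g$, and the morphisms between such unions are the marked surfaces. We need only consider $\tau$ on these. Put $L_g=\tau(S_g)$, and write $I$ for the unit object of $\V$. The building blocks give:
\begin{itemize}
\item a unit $1:I\to L_1$ from $D()$, and products $L_g\otimes L_h\to L_{gh}$ from $D(1,1)$;
\item maps $\phi_p:L_g\to L_{p*g}$ from $D(p)$, for $p\in P$;
\item a counit $\varepsilon:L_{z^{-2}}\to I$ from the cap;
\item crosscap elements $\theta_p:I\to L_{p^2z^{-1}}$ from $M_p$, for $p\in P^-$;
\item elements $\tilde c:I\to L_{\partial c}$ from $Disc(c)$, for $c\in C$.
\end{itemize}
By Lemma \ref{planar}(ii), $\tau$ sends $D(q_1,\dots,q_n)$ to the map $a_1\otimes\dots\otimes a_n\mapsto\phi_{q_1}(a_1)\cdots\phi_{q_n}(a_n)$.

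\section{Crossed $\C$-algebras}

We write identities in $\V$ using variables. Each variable occurs once on each side, and a change in their order stands for the symmetry of $\V$. For super vector spaces, therefore, signs are implicit. A trace involving a further variable is a partial trace.

\hd{Definition}
A \emph{crossed $\C$-algebra} in $\V$ is a family of objects $(L_g)_{g\in P^+}$ with morphisms as listed in section \ref{basic}, subject to the following axioms.
\begin{enumerate}[({A}1)]
\item The product is associative with unit $1$. We have $\phi_1=\mathrm{id}$, $\phi_p\phi_q=\phi_{pq}$ and $\phi_p(1)=1$. Moreover $\phi_p(ab)$ is $\phi_p(a)\phi_p(b)$ for even $p$, and $\phi_p(b)\phi_p(a)$ for odd $p$.
\item For $a\in L_g$ and $b\in L_h$,
\[ ab=\phi_g(b)\,a,\qquad \phi_{gz}(a)=a.\]
\item We have $\varepsilon\phi_p=\varepsilon$ for all $p$. For each $g$, the pairing $a\otimes b\mapsto\varepsilon(ab)$ exhibits $L_g$ and $L_{g^{-1}z^{-2}}$ as duals.
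\item (Torus.) For $g,h\in P^+$ and $u\in L_{ghg^{-1}h^{-1}}$,
\[ \Tr\big(a\mapsto u\,\phi_h(a)\ \big|\ L_{gz^{-1}}\big)=\Tr\big(b\mapsto\phi_{g^{-1}}(ub)\ \big|\ L_{hz^{-1}}\big).\]
\item For $p\in P^-$, the element $\phi_q(\theta_p)$ is $\theta_{q*p}$ for even $q$, and $\theta_{z(q*p)}$ for odd $q$.
\item (Projective plane.) For $p\in P^-$ and $a\in L_g$,
\[ a\,\theta_p=\theta_{gp}\,\phi_{gp}^{-1}(a).\]
\item (Klein bottle.) For $p,q\in P^-$ and $u\in L_{p^{-2}q^{-2}}$,
\[ \varepsilon(\theta_p\,u\,\theta_q)=\Tr\big(a\mapsto u\,\phi_{z^{-1}q}(a)\ \big|\ L_{p^{-1}q^{-1}}\big).\]
\item We have $\tilde1=1$, \ $\widetilde{cc'}=\tilde c\,\tilde{c'}$ \ and \ $\phi_p(\tilde c)=\widetilde{p*c}$.
\end{enumerate}
An \emph{isomorphism} of crossed $\C$-algebras is a family of isomorphisms $L_g\to L'_g$ commuting with all the structure maps.

\hd{Remark}
If $w=1$, there are no crosscaps and (A5)--(A7) are empty. If also $z=1$, then (A2) makes the form $\rho(a,b)=\varepsilon(ab)$ symmetric, and we have the definition of \cite{PT}. In general the form is symmetric only up to $\phi_z^{\pm1}$, which plays the part of a Nakayama automorphism.

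\section{A classification of $\xi$-theories}

\subsection{Main Theorem}
Together with Proposition \ref{models}, the following is the theorem stated in the introduction.

\begin{theorem}\label{main}~\\
Let $\C$ be the tangential crossed module of a model for $\xi$, and let $\V$ be a symmetric monoidal category.\\
a) For any $\xi$-theory $\tau$, the data of section \ref{basic} form a crossed $\C$-algebra.\\
b) Every crossed $\C$-algebra in $\V$ arises in this way.\\
c) Every isomorphism between the algebras of two $\xi$-theories comes from a unique isomorphism of the theories.
\end{theorem}

\subsection{Cutting a surface in two ways}
A \emph{pants decomposition} of a surface is a family of disjoint simple closed curves, one-sided or two-sided, that cuts it into three-holed spheres. We quote the following theorem of Hatcher and Thurston \cite{HT} and, in the non-orientable case, of Papadopoulos and Penner \cite{PP}. The formulation, including the two uniqueness statements, is as in \cite[\S3]{SSz}.

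\begin{theorem}\label{moves}~\\
Any two pants decompositions of a connected surface of negative Euler characteristic are related by isotopies and finitely many moves of the four types below. Each move takes place in one component of the surface cut along the curves that do not change.
\begin{enumerate}[I.]
\item In a one-holed torus, a curve is replaced by one that meets it once.
\item In a four-holed sphere, a curve is replaced by one that meets it twice.
\item In a two-holed projective plane, which has exactly two isotopy classes of one-sided curves, one is replaced by the other.
\item In a one-holed Klein bottle, which has exactly one isotopy class of non-separating two-sided curves, that curve is replaced by two disjoint one-sided curves, or conversely.
\end{enumerate}
\end{theorem}

To cut along a one-sided curve will mean to cut out a M\"obius band around it. In the next lemma the algebraic notation refers to the building blocks themselves, and $\Tr$ to gluing an output to an input.

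\begin{lemma}\label{three}~\\
Let $F$ be the surface in which a move of type I, III or IV takes place, and give it a $P$-structure. For suitable co-orientations and marks, cutting $F$ along the curves before and after the move expresses $F$ as the two sides of an instance of (A4), (A6) or (A7), respectively. All instances occur.
\end{lemma}
\hd{Proof}
In each case we identify $F$ and its curves with a flat model, and read off the pieces by Lemma \ref{read}. The holonomies that we name belong to lifts of free generators of $\pi_1(F)$. So they can be prescribed arbitrarily, subject to parity, and all instances occur. The main mark, $e$, is always chosen to give the standard orientation. For the torus this can be arranged by reflecting the model, and otherwise by multiplying $e$ by an odd element.

\medskip
\emph{Type I.} Take the square $Q=[-1,0]^2$ with opposite sides identified and a small hole at its centre. The two curves are the horizontal and vertical sides. Put $e$ over the upward direction at the corner. Using the constant field, let $g$ and $h$ be the holonomies of the leftward and the downward loop. Make the hole an input, marked by transporting $e$ across $Q$ from $(0,0)$. Going anticlockwise round $Q$ shows that its degree is $ghg^{-1}h^{-1}$.

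Co-orient the horizontal curve upwards and mark it by $e$. It is then oriented leftwards and has degree $gz^{-1}$. After cutting, the output is the top side, marked at $(0,0)$. The first arc goes to the hole and has holonomy $1$. The second goes down to $(0,-1)$ and has holonomy $h$. So the piece is $u\,\phi_h(a)$.

Co-orient the vertical curve leftwards and mark it by $e$ turned through $\pi/2$. It is then oriented downwards and has degree $hz^{-1}$. After cutting, the output is the left side, marked at $(-1,0)$. The first arc goes to the hole, whose mark we slide through $\pi/2$. The second goes along the top to $(0,0)$. Both have holonomy $g^{-1}$, so the piece is $\phi_{g^{-1}}(ub)$. Regluing gives the two sides of (A4).

\medskip
\emph{Type III.} Take the band $M$, with its output mark $e$, and make a small hole at $(-\frac12,0)$. Let $Q=[-1,0]\times[-1,1]$. Make the hole an input, marked at the top by transporting $e$ across $Q$ from $(0,1)$ with the constant field. Let $g$ be its degree.

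Let $t_-$ and $t_+$ be paths in $Q$ from $(0,1)$ to $(-1,-1)$ that pass below and above the hole respectively, the direction turning through $+\pi$. Put $p=\hol(t_-)$. As $t_+t_-^{-1}$ is the anticlockwise loop round the hole with the constant field, $\hol(t_+)=gp$. The core of $M$ can be pushed below or above the hole. The resulting curves are not homologous mod $2$, so they are the two curves of the move.

For the first curve, move the hole up to $(-\frac12,\frac12)$ and cut out a thin band round $y=0$. Mark the band by transporting $e$ straight down. It is $M_p$. In the remaining piece the first arc goes to the hole and the second goes straight down, both with holonomy $1$. We obtain $a\theta_p$.

For the second curve, move the hole down to $(-\frac12,-\frac12)$. The thin band is now $M_{gp}$. In the remaining piece, which we draw in $y>0$, the hole appears at $(\frac12,\frac12)$. So the first arc goes straight down, with holonomy $1$, and the second goes to the top of this hole. The deck transformation $t$ carries the second arc to an arc in $Q$ from $(-1,-1)$ to the bottom of the hole, with $\alpha=\pi$. Slide the input mark anticlockwise to that point. Consider the path that runs from $(0,1)$ to the top of the hole, follows this slide, and then runs backwards along the arc. It is $t_+$. Hence the second arc has holonomy $(gp)^{-1}$, and we obtain $\theta_{gp}\phi_{gp}^{-1}(a)$. This is (A6).

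\medskip
\emph{Type IV.} Take the quotient of $\RR^2$ by the two glide reflections
\[ (x,y)\mapsto(-2-x,\,y+1),\qquad (x,y)\mapsto(2-x,\,y-1),\]
and make a small hole at $(0,-\frac12)$. The axes $x=\pm1$ give two disjoint one-sided curves. Any such pair in $F$ can be carried to this one, since the complement is a three-holed sphere. The two-sided curve is then $y=0$, by its uniqueness.

The upward field descends to the quotient. Put $e$ over it at $(0,0)$, and use it to lift the loops
\[ \lambda:(0,0)\to(-1,0)\to(-1,1)\to(-2,1),\qquad \mu:(0,0)\to(1,0)\to(1,-1)\to(2,-1).\]
Define odd elements $p,q$ by $\hol(\lambda)=p$ and $\hol(\mu)=z^{-1}q$. Make the hole an input, marked by transporting $e$ straight down. The anticlockwise loop round $[-1,1]\times[-2,0]$ is $\lambda^{-2}\mu^{-2}$, so the hole has degree $p^{-2}q^{-2}$.

Cut out thin bands round the axes. Take three straight arcs from $(0,0)$, going left, down and right, and mark the bands by transport along the lifted arcs. All three holonomies are then $1$. To identify a band, follow its arc, then its generator $t$, and then the mirror image of the arc backwards. On the left we follow $\lambda$, and the direction turns through $-\frac\pi2+\pi-\frac\pi2=0$. On the right we follow $\mu$, and the direction turns through $\frac\pi2+\pi+\frac\pi2=2\pi$. The holonomies are $p$ and $z\cdot z^{-1}q=q$. The bands are thus $M_p$ and $M_q$, and we obtain $\varepsilon(\theta_pu\theta_q)$.

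Now cut instead along $y=0$, co-oriented upwards and marked by $e$. This curve runs from $(0,0)$ to $(-4,0)$. The loop $\lambda^{-1}\mu^{-1}$ is the path
\[ (0,0)\to(-1,0)\to(-1,-1)\to(-3,-1)\to(-3,0)\to(-4,0).\]
It is homotopic to the curve, because in the strip $-1\le y\le0$ the holes lie at $x\in4\ZZ$. So the curve has holonomy $p^{-1}q^{-1}z$ and degree $p^{-1}q^{-1}$. The cut surface is this strip modulo $x\mapsto x+4$, with its input marked at $(2,-1)$. The first arc goes down to the hole, with holonomy $1$, and the second is homotopic to $\mu$. The piece is $u\,\phi_{z^{-1}q}(a)$, and regluing gives the other side of (A7).\qed

\subsection{Proof of Main Theorem}

\hd{Part a).}
Axiom (A1) follows from Lemma \ref{planar}(ii) and the fact that $D(1)$ is the identity cylinder. The two moves of Lemma \ref{planar}(i) give (A2). The uniqueness of the cap gives $\varepsilon\phi_p=\varepsilon$. The surface $D(1,1)$ followed by the cap is an annulus with two inputs. It is a bent cylinder, hence the evaluation of a duality, and this completes (A3). Lemma \ref{mob} gives (A5), Lemma \ref{disc} gives (A8), and Lemma \ref{three} gives (A4), (A6) and (A7).

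\hd{Part b).}
Let $L$ be a crossed $\C$-algebra. We construct a morphism $Z(\Sigma)$, from the tensor product of the objects $L_g$ for the inputs of $\Sigma$ to that for the outputs, for successively larger classes of marked surfaces $\Sigma$.

\medskip
\emph{Step 1: connected $P$-surfaces of genus zero.} If $\Sigma$ has exactly one output, write it as $D(q_1,\dots,q_n)$ and put
\[ Z(\Sigma)(a_1\otimes\dots\otimes a_n)=\phi_{q_1}(a_1)\cdots\phi_{q_n}(a_n).\]
Since $\phi_{q_i}(a_i)\in L_{k_i}$, axioms (A1) and (A2) make this invariant under the moves of Lemma \ref{planar}(i). By Lemma \ref{planar}(ii) and (A1), it respects the gluing of such surfaces.

If $\Sigma$ has no output, remove a small disc, mark the new circle as an output, and compose the resulting map with $\varepsilon$. By (A3) the choice of mark does not matter. Nor does the choice of disc: any two discs are ambient isotopic, and an isotopy changes the structure only by a homotopy.

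For general $\Sigma$, \emph{bend} each output into an input by attaching $D(1,1)$ followed by the cap. Call the result $\Sigma^\vee$. By (A3), there is a unique morphism $Z(\Sigma)$ that becomes $Z(\Sigma^\vee)$ when its outputs are contracted with the pairings $\varepsilon(ab)$. For one output this agrees with the first definition, as we see by taking the cap as the disc to be removed. We now have:
\begin{quote}
(G) \emph{$Z$ respects the gluing of one output of a connected genus zero $P$-surface $\Sigma_1$ to one input of a different such surface $\Sigma_2$.}
\end{quote}
Indeed, bend all the other outputs, and remove a disc from the bent $\Sigma_2$. We are then gluing two surfaces with one output each.

\medskip
\emph{Step 2: decompositions.} Let $\Sigma$ be a connected $P$-surface. A \emph{decomposition} $\mathcal D$ is a finite family of disjoint marked circles in its interior, such that each piece of the cut surface either has genus zero or is a M\"obius band whose boundary is an output belonging to $\mathcal D$. Decompositions exist, and each has at least one piece of genus zero.

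Assign $\theta_p$ to a piece $M_p$ (Lemma \ref{mob}), and the map of Step 1 to a piece of genus zero. Take the tensor product, and then the partial trace over $L_g$ for each circle of $\mathcal D$. These traces exist by (A3). Call the result $Z(\Sigma,\mathcal D)$. It is unchanged by each of the following operations.
\begin{enumerate}[(1)]
\item An ambient isotopy of $\mathcal D$.
\item Deleting a circle that lies between two different pieces of genus zero, or inserting any circle in a piece of genus zero. This is (G).
\item Changing the mark of a circle. This inserts $\phi_q$ on one side and $\phi_q^{-1}$ on the other, by (G), Lemma \ref{mob} and (A5).
\item Reversing the co-orientation of a circle that does not bound a M\"obius piece. To see this, insert a parallel circle with the opposite co-orientation and delete the original, using (2) both times.
\end{enumerate}

\medskip
\emph{Step 3: independence of the decomposition.} Let $\mathcal D$ and $\mathcal D'$ be given. By (1), we may assume that there are three small discs that lie in genus zero pieces of both. Remove them, making the new circles into inputs. By (G), the values for $\Sigma$ are obtained from those for the new surface by inserting units. We may therefore assume that $\chi(\Sigma)<0$.

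Use (2) to merge any disc or annulus piece with a different neighbouring piece of genus zero, for as long as this is possible. If a disc or annulus remained, it could meet only itself, M\"obius pieces and $\partial\Sigma$, and we would have $\chi(\Sigma)\ge0$. So every genus zero piece now has at least three boundary circles, and by (2) we may cut it into three-holed spheres. Replacing each M\"obius piece by its core gives a pants decomposition. By (1), (3) and (4), the value depends only on the isotopy class of this pants decomposition.

It remains to check the moves of Theorem \ref{moves}. A move of type II deletes one circle and inserts another, both as in (2). For a move of any other type, taking place in $F$, first use (2) to insert circles parallel to $\partial F$, co-oriented and marked as in Lemma \ref{three}. By that lemma and (G), the contributions of $F$ before and after the move are the two sides of (A4), (A6) or (A7). They are equal, and all other contributions are unchanged.

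Thus $Z(\Sigma)=Z(\Sigma,\mathcal D)$ is well defined. We extend it to disconnected $P$-surfaces by tensor product. It respects all gluings, because decompositions of the parts, together with the circles of gluing, form a decomposition of the whole. It takes identity cylinders to identities and permutations of circles to symmetries.

\medskip
\emph{Step 4: arbitrary $\xi$-structures.} Let $\Sigma$ be a marked surface. A lift of its structure to $\xi_0$ is the same as a lift of the underlying map $\Sigma\to B$ through $j$. A \emph{partial lift} $s$ is a lift that extends the one given on $\partial\Sigma$ and is defined outside finitely many interior points. As the fibre of $j$ is connected, we can lift over the 1-skeleton of a triangulation. Any such lift extends to a partial lift with one exceptional point in each triangle.

Given $s$, remove small discs about the exceptional points and mark their boundaries. By Lemma \ref{disc} these discs have labels $c_i$. Define $Z(\Sigma,s)$ by applying $Z$ to the remaining $P$-surface and inserting $\tilde c_i$ in the new inputs. Changing a mark replaces $c_i$ by $q*c_i$, so by (A8) the marks do not matter. We record two properties.
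\begin{quote}
(H) \emph{$Z(\Sigma,s)$ is unchanged by a simultaneous homotopy of the $\xi$-structure and of $s$ that fixes the boundary and the set of exceptional points.}

(M) \emph{If two partial lifts of one $\xi$-structure agree outside the interior of a disc $\Delta$, with no exceptional point on $\partial\Delta$, then they give the same value.}
\end{quote}
For (H), the homotopy changes neither the labels nor the isomorphism class of the $P$-surface. For (M), attach a collar if necessary, so that $\Delta$ lies in the interior, and mark $\partial\Delta$ as an output of $\Delta$. With its small discs removed, $\Delta$ is some $D(q_1,\dots,q_n)$. By (A8) and Lemma \ref{disc}, it contributes
\[ \phi_{q_1}(\tilde c_1)\cdots\phi_{q_n}(\tilde c_n)=\tilde c,\]
where $c$ is the label of $\Delta$. This label depends only on the $\xi$-structure and on the marked lift over $\partial\Delta$, which proves (M).

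Now let $s$ and $s'$ be two partial lifts. Choose a triangulation whose 1-skeleton misses the exceptional points of both. By (M), applied to each triangle, the value of a partial lift depends only on its restriction to the 1-skeleton. The fibre of $j$ is connected, so by (H) we may deform $s$ until it agrees with $s'$ at all vertices. We then change $s$ into $s'$ on one interior edge at a time. The two triangles on that edge form a disc, so by (M) the value does not change. Hence $Z(\Sigma)=Z(\Sigma,s)$ is independent of $s$.

A homotopy of $\xi$-structures lifts, relative to the boundary, over the complement of the exceptional points. So by (H), $Z(\Sigma)$ depends only on the morphism that $\Sigma$ defines in $\Cob^\xi$. Partial lifts can be glued, so $Z$ is a symmetric monoidal functor. By construction, its values on the building blocks are the structure maps of $L$. This proves b).

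\hd{Part c).}
Steps 1 to 4 express each marked surface in terms of the building blocks, using only composition, disjoint union, symmetry, and the dualities determined by the pairings $\varepsilon(ab)$. Any $\xi$-theory preserves these operations. An isomorphism of algebras commutes with the blocks and the pairings, hence also with the copairings, and so with every marked surface. Its tensor powers thus form a monoidal natural isomorphism. This is the only possible one, since the circles $S_g$ generate the objects.\qed

\section{Examples and change of crossed module}

\subsection{A pin$^-$ theory}
Let $C=1$ and $P=\langle p\mid p^4=1\rangle$, with $p$ odd and $z=p^2$. Theorem \ref{main} describes a pin$^-$ theory by two sectors $L_1$ and $L_z$, an anti-automorphism $\phi_p$, a counit on $L_1$, and two crosscaps in $L_1$.

For an example in complex super vector spaces, put $\zeta=e^{\pi i/4}$ and take
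\[ L_1=\mathbb C,\quad L_z=\mathbb C\psi,\quad \psi^2=1,\quad \varepsilon(1)=1,\quad \phi_p(\psi)=i\psi,\quad \theta_{p^{\pm1}}=\zeta^{\pm1},\]
with $\psi$ of odd parity. Axiom (A4) says that $\phi_z$ has supertrace $1$ on $L_z$. Axiom (A6) says that $\zeta=\zeta^{-1}i$. Axiom (A7) says that $\zeta^{\pm2}$ is the supertrace of $\phi_p^{\mp1}$ on $L_z$, and that $\zeta\zeta^{-1}=1$. These all hold, and the other axioms are immediate. The two pin$^-$ projective planes receive the values $\zeta^{\pm1}$, as they do under the Arf--Brown--Kervaire invariant.

\subsection{The three axioms of positive genus}
\begin{proposition}~\\
None of (A4), (A6) and (A7) follows from the remaining axioms.
\end{proposition}
\hd{Proof}
We work over a field $\KK$ of characteristic zero, with $C=1$, $z=1$ and $P=\{1,p\}$.

For (A4), let $p$ be even, and take $L_1=\KK$ and $L_p=0$. The other axioms hold, but $\Tr(\phi_p|L_1)=1\neq\dim L_p$.

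For (A7), let $p$ be odd, and take $L_1=\KK$ and $\theta_p=0$. The other axioms hold, but $\varepsilon(\theta_p^2)=0\ne\Tr(\phi_p)$.

For (A6), let $p$ be odd and take $L_1=\KK[x,y]/(x^2,y^3)$. Let $\varepsilon$ be the coefficient of $xy^2$, and put $\phi_p(x)=x$, $\phi_p(y)=-y$ and $\theta_p=x+y^2$. Then $\theta_p^2=2xy^2$ and $\Tr(\phi_p)=2$, so both sides of (A7) are twice the constant term of $u$. Axioms (A1)--(A5) and (A8) are clear. However, $y\theta_p=xy$, while $\theta_p\phi_p^{-1}(y)=-xy$.\qed

\subsection{Pulling back}
Let $f:\C\to\C'$ be a morphism of crossed modules that preserves $w$ and $z$. A crossed $\C'$-algebra $L$ gives a crossed $\C$-algebra $f^*L$, with $(f^*L)_g=L_{f(g)}$ and with $\phi_p$, $\theta_p$ and $\tilde c$ taken to be $\phi_{f(p)}$, $\theta_{f(p)}$ and $\widetilde{f(c)}$. We call $f$ a \emph{weak equivalence} if it induces isomorphisms on the kernel and the cokernel of $\partial$.

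\begin{corollary}~\\
If $f$ is a weak equivalence, then $f^*$ is an equivalence from the groupoid of crossed $\C'$-algebras in $\V$ to that of crossed $\C$-algebras in $\V$.
\end{corollary}
\hd{Proof}
The construction in Proposition \ref{models} is natural, so $f$ gives a map of models and a bundle map $\xi\to\xi'$. By hypothesis $U\xi\to U\xi'$ is a homotopy equivalence. The map of bases is then also one, by the exact sequences of the two circle bundles. Hence $\Cob^\xi\to\Cob^{\xi'}$ is an equivalence. It applies $f$ to all degrees, holonomies and labels. Under Theorem \ref{main}, restriction of theories along it is therefore $f^*$.\qed

For instance, for $r\ge1$, the crossed module $r:\ZZ\to\ZZ$, with trivial action, $w=1$ and $z$ the generator, is weakly equivalent to $1\to\ZZ/r$. So an $r$-spin theory is the same as a framed theory together with an invertible, $\phi$-invariant element of degree $z^r$.

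\end{document}
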